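\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bA}{\mathbf A}
\newcommand{\bW}{\mathbf W}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bom}{\bm\omega}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Image Restoration: A Necessary and Sufficient Condition for Convergence of the General Wavelet Frame Based Model}
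\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wavelet frame based models of image restoration are commonly read as discretizations of variational models. Dong, Shen and Xie proved that their general model $\Gamma$-converges in a strong Sobolev topology. This leaves open whether its minimizers, or even its minimum values, converge. We settle the question in every dimension, for every spline order, all exponents $1\le p,q\le2$ and arbitrary convergent band weights. Apart from a kernel condition, the answer depends on one explicit number $\Lambda_*$ computed from the filters. Minimizers converge in $L_2$, up to subsequences, for every consistent discretization of the forward operator if and only if $\Lambda_*=\infty$. They do so for every discretization whose transposes are also consistent if and only if $\Lambda_*>0$. Finally, we determine the variational models for which convergent weights exist. We also give a Gaussian deblurring problem, regularized by total generalized variation, for which the original weights produce the wrong limit of minimum values.
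\end{abstract}

\section{Introduction}

Denoising, deblurring, inpainting and tomography all ask for an image $\bu$ to be recovered from data
\begin{equation}
\mathbf f=\bA\bu+\bm\varepsilon ,
\end{equation}
where $\bA$ is linear and $\bm\varepsilon$ is noise. Wavelet frame based methods stabilize the inversion by penalizing the high-pass coefficients of $\bu$. Dong, Shen and Xie \cite{DSX} unified many of these methods in the \emph{general model}
\begin{equation}\label{uni}
\inf_{\bu,\bv}\Big\{\nu_1\|\bW'\bu-\bv\|_p^p+\nu_2\|\bW''\bv\|_q^q+\tfrac12\|\bA\bu-\mathbf f\|_2^2\Big\},
\end{equation}
where $\nu_1,\nu_2>0$, $1\le p,q\le2$, and $\bW',\bW''$ are B-spline framelet transforms with a weight on each band. Each normalized band approximates a partial derivative, so the weights decide which variational model is approximated. Three choices are typical.

\medskip\noindent\textbf{Case A:} All high-pass bands are kept. The variational model then involves mixed derivatives.

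\medskip\noindent\textbf{Case B:} Only the first order bands are kept. For $p=q=1$ the variational model is the non-symmetric total generalized variation (TGV) model of \cite{BKP}.

\medskip\noindent\textbf{Case C:} The first order bands are kept and the others receive small weights tending to zero. The variational model is the same as in Case B.

\medskip
The energies $\Gamma$-converge in all three cases. We shall see that the minimizers behave differently in each.

\subsection{Analyzing Model \eqref{uni}}

The asymptotic analysis of wavelet frame based models began with Cai, Dong, Osher and Shen \cite{CDOS} and was continued in \cite{CDS,DSX,CDZ,DLSX}. The main theorem of \cite{DSX} states that \eqref{uni} $\Gamma$-converges, as the resolution increases, in the norm topology of $W^p_{2s}\times W^q_s$. Here $s$ is the order of the limiting differential operators. Hence a cluster point of discrete minimizers in that topology, \emph{if there is one}, minimizes the limit. But the energies give no compactness in that topology, and an image with an edge does not belong to the space. The more recent analysis in \cite{DLSX}, for a different model, allows edges but again uses a norm topology, that of $SBV$. The error bounds of \cite{CCY} concern another question, the recovery of an image from incomplete data.

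More is known for other discretizations of two particular regularizers. Chambolle and Pock \cite{CP} proved $\Gamma$-convergence of filter based discretizations of total variation. Bogensperger, Chambolle, Effland and Pock \cite{BCEP} did so for second order TGV in a periodic setting. Kappes et al.\ \cite{KHBPE} obtained the rate $h^{1/4}$ for finite element TGV denoising. Abstract sufficient conditions for the convergence of discretized regularization are given in \cite{PRS,BHS}. These results do not decide for which filters and weights \eqref{uni} converges, and we know of no earlier necessary and sufficient condition.

There are two obstructions to convergence. One is concentration, as in the Sobolev embedding. The other has no continuum counterpart: most framelet filters annihilate checkerboard patterns. We show that both are detected by tensor products of bumps, constants and alternating signs. This remains true at the critical $\ell_1$ endpoint, where planar TGV lies.

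The main tool is a discrete anisotropic Sobolev inequality. Its proof borrows the induction over coordinates of Gagliardo and Nirenberg, one-sided reproducing formulas as in \cite{BIN}, and Hedberg's device \cite{H} of choosing a scale at each point. For continuum inequalities of this kind see \cite{BIN,K,S}. At the endpoint we exclude concentration in the spirit of Lions \cite{L}.

\subsection{Main Results}

Let $\Omega=(0,1)^d$, $h=2^{-n}$ and $m\ge1$. The high-pass bands of the framelet transform of order $m$ are indexed by $\B=\{0,\dots,m\}^d\setminus\{0\}$. We write $W_\alpha$ for band $\alpha$, normalized to approximate $\partial^\alpha$, and $\bT_n$ for the sampling operator. Details are in Section \ref{S:pre}. Fix $f\in L_2(\Omega)$ and a bounded linear operator $A$ on $L_2(\Omega)$.

\begin{definition}
Given nonnegative weights with finite limits $a_{n,\alpha}\to a_\alpha$ and $b_{n,\alpha\beta}\to b_{\alpha\beta}$, where $\alpha,\beta\in\B$, set
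\[
\bW_n'\bu=(a_{n,\alpha}W_\alpha\bu)_\alpha,\qquad \bW_n''\bv=(b_{n,\alpha\beta}W_\beta\bv_\alpha)_{\alpha,\beta},
\]
and $\bD'u=(a_\alpha\partial^\alpha u)_\alpha$, $\bD''v=(b_{\alpha\beta}\partial^\beta v_\alpha)_{\alpha,\beta}$. Define
\begin{align}
F_n(\bu,\bv)&=\nu_1\|\bW_n'\bu-\bv\|_p^p+\nu_2\|\bW_n''\bv\|_q^q+\tfrac12\|\bA_n\bu-\bT_nf\|_2^2,\label{main}\\
E(u,v)&=\nu_1\|\bD'u-v\|_p^p+\nu_2\|\bD''v\|_q^q+\tfrac12\|Au-f\|_2^2 .
\end{align}
Here $u\in L_2(\Omega)$ and $v$ is a vector of distributions. The norms are Euclidean across bands and may be infinite, and $\|\cdot\|_1$ is the total variation of a measure.
\end{definition}

The setting of \cite{DSX} is $d=2$ and, for a set $\mathbb I\subset\B$ of bands,
\begin{equation}\label{old}
a_{n,\alpha}=1_{\mathbb I}(\alpha),\qquad b_{n,\alpha\beta}=1_{\mathbb I}(\beta).
\end{equation}
The extra components $\bv_\alpha$, $\alpha\notin\mathbb I$, then vanish at a minimum.

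\begin{definition}
The matrices $(\bA_n)$ are \emph{consistent} if, as assumed in \cite{CDOS,DSX},
\begin{equation}\label{cons}
\|\bT_nAu-\bA_n\bT_nu\|_2\to0\quad\text{for all }u\in L_2(\Omega).
\end{equation}
They are \emph{adjoint consistent} if, in addition, \eqref{cons} holds for $\bA_n^\top$ and $A^*$.

Pairs with $F_n(\bu_n,\bv_n)-\inf F_n\to0$ are \emph{almost minimizers}. The model is \emph{convergent} if every sequence of almost minimizers, along any infinite set of resolutions, has a subsequence converging to a minimizer $(u,v)$ of $E$. Convergence means $\bu_n\to u$ strongly in $L_2(\Omega)$ and $\bv_n\to v$ in distributions.
\end{definition}

Put $\gamma(p)=1/p-1/2$. For $\bxi\in[0,\pi]^d$, with $0^0=1$, let
\[
\sigma_\alpha(\bxi)=\prod_{i=1}^d\Big(\frac2h\sin\frac{\xi_i}2\Big)^{\alpha_i}\Big(\cos\frac{\xi_i}2\Big)^{m-\alpha_i},\qquad
V(\bxi)=\prod_{i=1}^d\Big(1+\frac{\sin\xi_i}h\Big).
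\]
The quantities that govern convergence are
\begin{align}
\Lambda_n(\bxi)&=\sum_{\alpha\in\B}a_{n,\alpha}\sigma_\alpha\min\Big\{V^{-\gamma(p)},\ V^{-\gamma(q)}\sum_{\beta\in\B}b_{n,\alpha\beta}\sigma_\beta\Big\},\label{Lam}\\
\Lambda_*&=\lim_{R\to\infty}\ \inf\big\{\Lambda_n(\bxi):\ n\in\mathbb N,\ \bxi\in[0,\pi]^d,\ 2^n|\bxi|\ge R\big\}.\notag
\end{align}
We also need the kernel condition
\begin{equation}\label{ker}
u\in L_2(\Omega),\quad \bD''\bD'u=0,\quad Au=0\quad\Longrightarrow\quad u=0 .
\end{equation}

We first show in Theorem \ref{T:gamma} that $F_n$ always $\Gamma$-converges to $E$ for the convergence just described. We also show there that $\inf E$ is the infimum over smooth pairs, so it is the value studied in \cite{DSX}. The main result is the following.

\medskip\noindent\textbf{Theorem \ref{T:main}.} Let $\inf E>0$. The model is convergent for every consistent $(\bA_n)$ if and only if $\Lambda_*=\infty$ and \eqref{ker} holds. It is convergent for every adjoint consistent $(\bA_n)$ if and only if $\Lambda_*>0$ and \eqref{ker} holds. Both statements remain true with convergence of the model replaced by $\inf F_n\to\inf E$.

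\medskip
For the weights \eqref{old}, $\Lambda_*=\infty$ if $\mathbb I$ contains all the \emph{corner bands} $\{0,m\}^d\setminus\{0\}$, and $\Lambda_*=0$ otherwise (Corollary \ref{C:corner}). So, under \eqref{ker}, Case A always converges. Case B can fail even for Gaussian deblurring with the usual quadrature (Example \ref{Ex:gauss}). For planar TGV with Haar framelets, Case C has $\Lambda_*>0$ exactly when the weight of the diagonal band is at least of order $4^{-n}$ (Example \ref{Ex:haar}). We do not study rates of convergence.

\subsection{Organization of the Paper}

Section \ref{S:pre} fixes the notation. Section \ref{S:main} proves the two theorems, using two lemmas whose proofs are given in Sections \ref{S:L1} and \ref{S:L2}. Section \ref{S:ex} treats the selection of weights and the examples.

\section{Preliminaries}\label{S:pre}

\subsection{Wavelet Frames}

Let $Zy[k]=y[k+1]$, $\Delta=(Z-1)/h$ and $M=(Z+1)/2$. Up to signs and a common shift, the filters of the B-spline tight frame of order $m$ of Ron and Shen \cite{RS} are $\binom ms^{1/2}(h\Delta/2)^sM^{m-s}$, $0\le s\le m$. The normalized tensor product bands are therefore
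\begin{equation}
W_\alpha=\prod_{i=1}^d\Delta_i^{\alpha_i}M_i^{m-\alpha_i},
\end{equation}
where the subscript $i$ indicates the coordinate. The modulus of the symbol of $W_\alpha$ is $\sigma_\alpha$. Alternating signs interchange differences and averages:
\begin{equation}\label{flip}
\Delta\big((-1)^ky\big)=-\tfrac2h(-1)^kMy,\qquad M\big((-1)^ky\big)=-\tfrac h2(-1)^k\Delta y .
\end{equation}

Let $\phi$ be the tensor product B-spline supported on $[0,m]^d$ and let $N=2^n-m+1$. Images are arrays on $\{0,\dots,N-1\}^d$, and
\[
(\bT_nf)[\bk]=h^{-d}\int_\Omega f(x)\phi(x/h-\bk)\,dx .
\]
As in \cite{DSX}, no boundary condition is active. Precisely, we apply each filter at all positions where it fits, so a polynomial of degree $s$ in $Z$ shortens an array by $s$ entries. Thus $\bv$ has side $N-m$ and $\bW_n''\bv$ has side $N-2m$. Since $\Delta$ and $M$ are onto, so is each $W_\alpha$.

\subsection{Notation, Assumptions and Simple Facts}

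Throughout, $n$ is large. We identify an array $\mathbf y$ with the function equal to $\mathbf y[\bk]$ on $h(\bk+[0,1)^d)$ and to zero on the rest of $\Omega$. This defines its norms. For a vector of distributions $g$,
\begin{equation}\label{dual}
\|g\|_p=\sup\{\langle g,\varphi\rangle:\ \varphi\in C_c^\infty(\Omega),\ \|\varphi\|_{p'}\le1\}.
\end{equation}
We write $(\bu_n,\bv_n)\to(u,v)$ if $\bu_n\to u$ in $L_2$ and $\bv_n\to v$ in distributions. We write $\wto$ instead if $\bu_n$ converges only weakly in $L_2$. Put
\[
\rho_n(\bu,\bv)=\|\bW_n'\bu-\bv\|_p+\|\bW_n''\bv\|_q .
\]
We use four facts.

\smallskip\noindent\textbf{(F1)} \emph{Condition \eqref{cons} holds if and only if $\bu_n\to u$ implies $\bA_n\bu_n\to Au$.} Indeed, $\bT_nu\to u$ for all $u$. The shifts of $\phi$ form a Riesz sequence, so the $\bT_n$ have uniformly bounded right inverses. Hence \eqref{cons} and the uniform boundedness principle give $\sup_n\|\bA_n\|<\infty$, and the claim follows. By duality, if $(\bA_n)$ is adjoint consistent, then $\bu_n\wto u$ implies $\bA_n\bu_n\wto Au$.

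\smallskip\noindent\textbf{(F2)} \emph{If $\mathbf y_n\to y$ in distributions, then $W_\alpha\mathbf y_n\to\partial^\alpha y$ in distributions.} This follows by moving $W_\alpha$ onto a test function $\varphi$, since $W_\alpha^\top\varphi\to(-\partial)^\alpha\varphi$ in $C_c^\infty(\Omega)$.

\smallskip\noindent\textbf{(F3)} \emph{If $\|\bu_n\|_2+\rho_n(\bu_n,\bv_n)$ is bounded, then along a subsequence $(\bu_n,\bv_n)\wto(u,v)$ with $E(u,v)<\infty$.} To see this, extract weak limits of $\bu_n$ and of the measures $\bW_n'\bu_n-\bv_n$, and use (F2) and \eqref{dual}.

\smallskip\noindent\textbf{(F4)} (Reshetnyak; see \cite[Theorem 2.39]{AFP}.) \emph{Let finite vector measures $g_n$ on $\Omega$ converge weakly$^*$ to $g$, with $|g_n|(\Omega)\to|g|(\Omega)$. Then $\int\Psi(x,g_n/|g_n|)\,d|g_n|\to\int\Psi(x,g/|g|)\,d|g|$ for every bounded continuous $\Psi$.}

\smallskip
We label the components $\bg_j$ of the two penalized arrays by a single index $j\in\B\cup\B^2$, and attach to each an exponent, a weight and a filter:
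\[
\begin{array}{c|cccc}
j&\bg_j&p_j&\lambda_{n,j}&Q_j\\\hline
\alpha&(\bW_n'\bu-\bv)_\alpha&p&a_{n,\alpha}&W_\alpha\\
(\alpha,\beta)&(\bW_n''\bv)_{\alpha\beta}&q&a_{n,\alpha}b_{n,\alpha\beta}&W_\beta W_\alpha
\end{array}
\]
The components $g_j$ of $\bD'u-v$ and $\bD''v$ are labelled likewise. Set $\gamma_j=\gamma(p_j)$, $\lambda_j=\lim\lambda_{n,j}$ and $r=2m$. Write $Q_j=\prod_i\Delta_i^{s_{ji}}M_i^{t_{ji}}$, so that $1\le s_{ji}+t_{ji}\le r$. Define
\[
\tau_{ji}(\xi)=\Big(\frac2h\sin\frac\xi2\Big)^{s_{ji}}\Big(\cos\frac\xi2\Big)^{t_{ji}}\Big(1+\frac{\sin\xi}h\Big)^{-\gamma_j},\qquad
\mu_{n,j}(\bxi)=\lambda_{n,j}\prod_i\tau_{ji}(\xi_i).
\]
A \emph{selection} is a set $\mathcal J$ obtained by choosing, for each $\alpha$, either the index $\alpha$ or all the indices $(\alpha,\beta)$. Then \eqref{Lam} reads
\begin{equation}\label{sel}
\Lambda_n(\bxi)=\min_{\mathcal J}\sum_{j\in\mathcal J}\mu_{n,j}(\bxi).
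\end{equation}
Note that $\tau_{ji}(0)$ is $1$ if $s_{ji}=0$ and is zero otherwise. Similarly $\tau_{ji}(\pi)$ is $(2/h)^{s_{ji}}$ if $t_{ji}=0$ and is zero otherwise. Hence, for fixed $R$ and large $n$,
\begin{equation}\label{ends}
\tau_{ji}(\xi^0)\le C_R\,\tau_{ji}(\xi)\qquad\text{if }\xi^0\in\{0,\pi\}\text{ and }|\xi-\xi^0|\le Rh .
\end{equation}

\section{Asymptotic Analysis of Model \eqref{main}}\label{S:main}

We begin with $\Gamma$-convergence, which needs no condition on the weights. The proof uses the standard approximation by dilation and mollification on a star-shaped domain.

\begin{theorem}\label{T:gamma}
Let $(\bA_n)$ be consistent.
\begin{enumerate}
\item If $(\bu_n,\bv_n)\to(u,v)$, then each of the three terms of $E(u,v)$ is at most the lower limit of the corresponding term of $F_n(\bu_n,\bv_n)$. If $(\bA_n)$ is adjoint consistent, then $(\bu_n,\bv_n)\wto(u,v)$ suffices.
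\item Every $(u,v)$ has a \emph{recovery sequence} $(\tilde\bu_n,\tilde\bv_n)\to(u,v)$, along which each term of $F_n$ converges to that of $E$.
\end{enumerate}
In particular $\limsup_n\inf F_n\le\inf E$. Moreover, $\inf E$ equals the infimum of $E$ over pairs that are smooth on $\overline\Omega$.
\end{theorem}

\begin{proof}
Part 1 follows from (F1), (F2) and \eqref{dual}.

For part 2, let $\Theta$ be the homothety with ratio $\theta<1$ about the centre of $\Omega$. On the larger cube $\Theta^{-1}\Omega$ consider $u\circ\Theta$ and $(\theta^{|\alpha|}v_\alpha\circ\Theta)_\alpha$. The components of this pair are $\theta^{|\alpha|}g_\alpha\circ\Theta$ and $\theta^{|\alpha|+|\beta|}g_{\alpha\beta}\circ\Theta$. So the first two terms of $E$ grow by at most the factor $\theta^{-d}$. Mollify at a radius smaller than $(\theta^{-1}-1)/2$ and restrict to $\Omega$. This does not increase those terms.

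As $\theta\to1$ we obtain pairs smooth on $\overline\Omega$ that converge to $(u,v)$. By \eqref{dual}, each term of $E$ converges along them. For the point samples $y(h\bk)$ of a smooth function $y$, Taylor's formula gives $W_\alpha y=\partial^\alpha y+O(h)$. So the samples of a smooth pair converge in $L_2$, together with all their components. A diagonal sequence, with (F1) for the third term, is a recovery sequence.
\end{proof}

To control the $\ell_1$ terms we need two properties of the minimizers of $E$.

\begin{proposition}\label{P:min}
Let $(u,v)$ minimize $E$. If $\lambda_j=0$, then $g_j=0$. If $s_{ji}=0$, then $|g_j|$ gives no mass to any hyperplane $H=\{x_i=c\}\cap\Omega$.
\end{proposition}

\begin{proof}
If $a_\alpha=0$, replacing $v_\alpha$ by zero lowers $E$ unless $v_\alpha=0$. This gives the first claim.

Now let $\alpha_i=0$, and let $\varsigma$ be the restriction of the measure $g_\alpha$ to $H$. For $\zeta\in C_c^\infty(\R)$ write $\zeta_\epsilon(x)=\zeta((x_i-c)/\epsilon)$. If $\zeta(0)=1$, then $\zeta_\epsilon g_\alpha\to\varsigma$ as $\epsilon\to0$. Also $\zeta_\epsilon\partial^\alpha u=\partial^\alpha(\zeta_\epsilon u)\to0$. Hence $\zeta_\epsilon v_\alpha\to-\varsigma$ in distributions.

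For $\beta_i=0$ it follows that the restriction of $g_{\alpha\beta}$ to $H$ is $-b_{\alpha\beta}\partial^\beta\varsigma$.

For $\beta_i\ge1$, choose $\zeta=\vartheta^{(\beta_i)}$ with $\vartheta\in C_c^\infty(\R)$ and $\zeta(0)=1$. Let $\beta'$ be $\beta$ with its $i$-th entry set to zero, and let $\varphi$ be a test function of the other variables. Then
\[
b_{\alpha\beta}\langle v_\alpha,\zeta_\epsilon\partial^{\beta'}\varphi\rangle=\pm\epsilon^{\beta_i}\langle g_{\alpha\beta},\vartheta_\epsilon\varphi\rangle\to0 .
\]
So $b_{\alpha\beta}\partial^{\beta'}\varsigma=0$, and hence $b_{\alpha\beta}\partial^\beta\varsigma=0$.

Replacing $v_\alpha$ by $v_\alpha+\varsigma$ therefore deletes the parts on $H$ of $g_\alpha$ and of the $g_{\alpha\beta}$ with $\beta_i=0$. It changes nothing else. This lowers $E$ unless $\varsigma=0$, and the second claim follows.
\end{proof}

Let $\mathcal E=\{j:\ p_j=1,\ \lambda_j>0\}$. We say that a sequence $\bg_n$ \emph{does not concentrate in direction $i$} if
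\[
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \sup_c\int_{\{|x_i-c|\le\eta\}}|\bg_n|\,dx=0 .
\]
The main theorem rests on the next two lemmas. The first also applies along subsequences.

\begin{lemma}\label{L:comp}
Let $\bu_n\wto0$, let $\rho_n(\bu_n,\bv_n)$ be bounded, and let $\bg_{n,j}$ be the components of $(\bu_n,\bv_n)$. Then $\|\bu_n\|_2\to0$ in each of the following cases.
\begin{enumerate}
\item[(I)] $\Lambda_*=\infty$.
\item[(II)] $\Lambda_*>0$; $\|\bg_{n,j}\|_{p_j}\to0$ for $j\notin\mathcal E$; and $\bg_{n,j}$ does not concentrate in direction $i$ whenever $j\in\mathcal E$ and $s_{ji}=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:pack}
If $\Lambda_*<\infty$, then along a subsequence there are pairs $(\be_n,\bv_n)$ such that $\|\be_n\|_2=1$, $\be_n\wto0$ and $\rho_n(\be_n,\bv_n)$ is bounded. If $\Lambda_*=0$, they can be chosen with $\rho_n(\be_n,\bv_n)\to0$.
\end{lemma}

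\begin{theorem}\label{T:main}
Consider the statements:
\begin{enumerate}
\item[(a)] $\Lambda_*=\infty$ and \eqref{ker} holds;
\item[(b)] the model is convergent for every consistent $(\bA_n)$;
\item[(c)] $\inf F_n\to\inf E$ for every consistent $(\bA_n)$.
\end{enumerate}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c), and all three are equivalent if $\inf E>0$. The same holds with $\Lambda_*>0$ in (a) and ``adjoint consistent'' in (b) and (c).
\end{theorem}

\begin{proof}
We treat both versions together.

\smallskip\noindent\emph{(a)$\Rightarrow$(b).} Let $(\bu_n,\bv_n)$ be almost minimizers. Their energies are bounded, by comparison with $F_n(0,0)$.

\emph{Step 1: $\|\bu_n\|_2$ is bounded.} Otherwise, divide by $\|\bu_n\|_2$ along a subsequence. This gives pairs with
\[
\|\hat\bu_n\|_2=1,\qquad \rho_n(\hat\bu_n,\hat\bv_n)\to0,\qquad \bA_n\hat\bu_n\to0 .
\]
By (F3) we may assume $(\hat\bu_n,\hat\bv_n)\wto(u,v)$. Then $v=\bD'u$ and $\bD''\bD'u=0$ by (F2). Subtract a recovery sequence for $(u,v)$. The difference tends weakly to zero and has $\rho_n\to0$. By Lemma \ref{L:comp}(II), $\hat\bu_n\to u$ strongly. So $\|u\|_2=1$, and $Au=0$ by (F1). This contradicts \eqref{ker}.

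By (F3) we may now assume $(\bu_n,\bv_n)\wto(u,v)$ with $E(u,v)<\infty$. Let $(\tilde\bu_n,\tilde\bv_n)$ be a recovery sequence for this pair.

\emph{Step 2: $\Lambda_*=\infty$.} Lemma \ref{L:comp}(I), applied to $(\bu_n-\tilde\bu_n,\bv_n-\tilde\bv_n)$, gives $\bu_n\to u$. By Theorem \ref{T:gamma},
\begin{equation}\label{chain}
E(u,v)\le\liminf F_n(\bu_n,\bv_n)\le\limsup F_n(\bu_n,\bv_n)\le\inf E .
\end{equation}
So $(u,v)$ is a minimizer.

\emph{Step 3: $\Lambda_*>0$ and $(\bA_n)$ is adjoint consistent.} Now weak convergence already gives \eqref{chain}. Hence $(u,v)$ is a minimizer, and each of the three terms of $F_n(\bu_n,\bv_n)$ converges to that of $E(u,v)$.

If $p_j>1$, uniform convexity gives $\bg_{n,j}\to g_j$ in $L_{p_j}$. If $p_j=1$, apply (F4) with $\Psi(x,z)=\varphi(x_i)|z_j|$, where $\varphi\in C[0,1]$. It shows that the $i$-th marginal of $|\bg_{n,j}|$ converges weakly on $[0,1]$ to that of $|g_j|$. By Proposition \ref{P:min}, the limit is zero if $\lambda_j=0$, and then $\|\bg_{n,j}\|_1\to0$. The limit has no atoms if $s_{ji}=0$, and then $\bg_{n,j}$ does not concentrate in direction $i$.

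The same conclusions hold for the recovery sequence. So the difference of the two sequences satisfies (II), and Lemma \ref{L:comp} gives $\bu_n\to u$.

\smallskip\noindent\emph{(b)$\Rightarrow$(c).} Take almost minimizers along a subsequence realizing $\liminf_n\inf F_n$, and apply Theorem \ref{T:gamma}.

\smallskip\noindent\emph{(c)$\Rightarrow$(a).} Let $\bA_n^0\bu$ be the orthogonal projection of $A\bu$ onto the space of images. These matrices are adjoint consistent by (F1). Given pairs $(\be_n,\bv_n)$ with $\|\be_n\|_2=1$ and numbers $\delta_n>0$, set
\[
\bA_n\bu=\bA_n^0\big(\bu-\langle\bu,\be_n\rangle\be_n\big)+\delta_n\langle\bu,\be_n\rangle\bT_nf .
\]
At resolutions where no pair is given, keep $\bA_n^0$. Since $\bA_n\be_n=\delta_n\bT_nf$, testing $F_n$ with $(\be_n,\bv_n)/\delta_n$ gives
\begin{equation}\label{cheap}
\inf F_n\le\nu_1(\rho_n/\delta_n)^p+\nu_2(\rho_n/\delta_n)^q,\qquad\rho_n=\rho_n(\be_n,\bv_n).
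\end{equation}

If $\Lambda_*<\infty$, take the pairs of Lemma \ref{L:pack} and let $\delta_n$ be a large constant. As $\be_n\wto0$, $(\bA_n)$ is consistent by (F1). The right side of \eqref{cheap} is below $\frac12\inf E$.

If $\Lambda_*=0$, take pairs with $\rho_n\to0$ and let $\delta_n=\rho_n^{1/2}+1/n$. The right side of \eqref{cheap} tends to zero. Now $(\bA_n)$ is adjoint consistent, because
\[
(\bA_n-\bA_n^0)^\top\bu=\big(\delta_n\langle\bu,\bT_nf\rangle-\langle(\bA_n^0)^\top\bu,\be_n\rangle\big)\be_n .
\]

If \eqref{ker} fails for some $u$ of norm one, let $(\be_n,\bv_n)$ be a normalized recovery sequence for $(u,\bD'u)$. Then $\rho_n\to0$ and $\bA_n^0\be_n\to0$. With $\delta_n=\rho_n^{1/2}+1/n$ we get $\|\bA_n-\bA_n^0\|\to0$ and $\inf F_n\to0$.

In each case (c) fails.
\end{proof}

When $A$ is injective, the $u$-component of a minimizer of $E$ is unique. In a convergent model the whole sequence $\bu_n$ then converges. For denoising with the exact identity matrix, the fidelity term makes any condition on the weights unnecessary.

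\begin{corollary}
If $A$ and all $\bA_n$ are identities, the model is convergent for all weights.
\end{corollary}

\begin{proof}
The fidelity term bounds $\|\bu_n\|_2$. As at the start of Step 3, a weak limit $(u,v)$ is a minimizer and $\|\bu_n-\bT_nf\|_2\to\|u-f\|_2$. Hence $\bu_n\to u$.
\end{proof}

\subsection{Proof of Lemma \ref{L:comp}}\label{S:L1}

We first prove an inequality in one variable for arrays with values in an arbitrary seminormed space. This generality lets us iterate it over the coordinates.

\paragraph{An inequality in one variable.}
Drop the index $i$, so that $Q_j=\Delta^{s_j}M^{t_j}$. Let $X$ be a real vector space with seminorms $|\cdot|_0$ and $|\cdot|_j$. For $\xi\in[0,\pi]$ consider the hypothesis
\[
\mathrm H(\xi):\qquad |x|_0\le\sum_j\tau_j(\xi)\,|x|_j\quad\text{for all }x\in X .
\]
For $y\in X^N$ and a set $I$ of integers, put
\[
\|y\|_0=\Big(h\sum_k|y[k]|_0^2\Big)^{1/2},\qquad \|y\|_{j,I}=\Big(h\sum_{k\in I}|Q_jy[k]|_j^{p_j}\Big)^{1/p_j},
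\]
omitting undefined entries, and let $\|y\|_j=\|y\|_{j,\mathbb Z}$. Let $L\le N/(8r)$ be a power of two. Split $\mathbb Z$ into consecutive blocks $I$ of length $L$, and put $\|y\|_{j;L}=(\sum_I\|y\|_{j,I}^2)^{1/2}$. Since $p_j\le2$, we have $\|y\|_{j;L}\le\|y\|_j$.

By B\'ezout's identity there are polynomials $\chi_\pm$ of degree less than $2r$ such that $\chi_++\chi_-=1$ and $(Z\pm1)^r$ divides $\chi_\pm$. Let
\[
B_\ell=\ell^{-1}(1+Z+\dots+Z^{\ell-1}),\qquad\Phi_\ell=1-(1-B_\ell)^r .
\]
For $k<N/2$ define $P_\pm y[k]=\Phi_L(\pm Z)\chi_\pm(Z)y[k]$. These polynomials have degree at most $2rL\le N/4$, so they fit. For $k\ge N/2$ use the same formula with $Z^{-1}$ in place of $Z$.

\begin{lemma}\label{L:1d}
The following hold with $C$ depending only on $r$ and the number of indices $j$.
\begin{enumerate}
\item[(i)] If $\mathrm H(\xi)$ holds for all $\xi\in[1/L,\pi]$, then $\|y-P_+y-P_-y\|_0\le C\sum_j\|y\|_{j;L}$.
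\item[(ii)] $\mathrm H(0)$ implies $\|P_+y\|_0\le C(hL)^{-1}\sum_{s_j=0}\|y\|_j$, and $\mathrm H(\pi)$ implies $\|P_-y\|_0\le C(hL)^{-1}\sum_{t_j=0}\|y\|_j$.
\item[(iii)] If $\mathrm H(\xi)$ holds for all $\xi\in[0,\pi]$, then $\|y\|_0\le C\sum_j\|y\|_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing $y$ reverses $Q_jy$ up to sign, so we only treat $k<N/2$. Let $I$ be a block intersected with $[0,N/2)$, and let $I^*=I+\{0,\dots,2rL\}$. By homogeneity assume $\sum_j\|y\|_{j,I^*}\le1$. Put $y_+=\chi_+y$. Then
\begin{equation}\label{yplus}
\Delta^{s_j}y_+=(\chi_+/M^{t_j})\,Q_jy ,
\end{equation}
where $\chi_+/M^{t_j}$ is a fixed polynomial.

Let $1\le\ell\le L$. The coefficients of $\Phi_\ell$ are $O(1/\ell)$. Those of $(1-B_\ell)/(Z-1)$ lie in $[-1,0]$. So for $1\le s\le r$, the polynomial $(1-\Phi_\ell)/(Z-1)^s$ has at most $r\ell$ coefficients, each $O(\ell^{s-1})$. For $k\in I$, \eqref{yplus} and H\"older's inequality now give
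\begin{equation}\label{kern}
\begin{aligned}
|(1-\Phi_\ell)y_+[k]|_j&\le C(h\ell)^{s_j-1/p_j}&&\text{if }s_j\ge1,\\
|\Phi_\ell y_+[k]|_j&\le C(h\ell)^{-1/p_j}&&\text{if }s_j=0 .
\end{aligned}
\end{equation}
Define
\[
G[k]=(hL)^{-1}+\sum_{s_j=0}|y_+[k]|_j^{p_j}.
\]
By \eqref{yplus}, $h\sum_{k\in I}G[k]\le C$. In particular $1/L\le hG[k]\le C$. So for each $k\in I$ there is a power of two $\ell_0\in[1,L]$ with $C^{-1}\le h\ell_0G[k]\le C$. Summing over powers of two, write
\[
(1-\Phi_L)y_+[k]=\sum_{\ell_0\le\ell\le L}x_\ell ,
\]
where $x_{\ell_0}=(1-\Phi_{\ell_0})y_+[k]$, and $x_\ell=(\Phi_{\ell/2}-\Phi_\ell)y_+[k]$ for $\ell>\ell_0$. For all $j$ and $\ell$ we have
\[
|x_\ell|_j\le C(h\ell)^{s_j-1/p_j}.
\]
This follows from \eqref{kern}; when $\ell=\ell_0$ and $s_j=0$ we also use $|y_+[k]|_j\le G[k]^{1/p_j}$. Since $\tau_j(1/\ell)\le C(h\ell)^{\gamma_j-s_j}$, hypothesis $\mathrm H(1/\ell)$ gives $|x_\ell|_0\le C(h\ell)^{-1/2}$. Summing the geometric series yields $|(1-\Phi_L)y_+[k]|_0\le CG[k]^{1/2}$. Hence
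\begin{equation}\label{block}
h\sum_{k\in I}|(1-\Phi_L)y_+[k]|_0^2\le C .
\end{equation}

Next put $y_-[k]=(-1)^k\chi_-y[k]$ and $|\cdot|_j'=h^{t_j-s_j}|\cdot|_j$. By \eqref{flip},
\[
|\Delta^{t_j}y_-[k]|_j'=2^{t_j}\Big|\frac{\chi_-}{(Z-1)^{s_j}}\,Q_jy[k]\Big|_j .
\]
Also $\tau_j(\pi-1/\ell)\,|x|_j\le C(h\ell)^{\gamma_j-t_j}|x|_j'$. So the same argument, with $t_j$, $|\cdot|_j'$ and $\mathrm H(\pi-1/\ell)$, proves \eqref{block} for $y_-$. Now
\[
y-P_+y-P_-y=(1-\Phi_L)y_++(-1)^k(1-\Phi_L)y_- .
\]
Undo the normalization and sum over $I$. The sets $I^*$ have bounded overlap and each meets boundedly many blocks, so (i) follows.

Part (ii) follows from the second line of \eqref{kern} with $\ell=L$, its analogue for $y_-$, and the values of $\tau_j(0)$ and $\tau_j(\pi)$. For (iii), take the largest admissible $L$, so that $hL$ is bounded below, and add (i) and (ii).
\end{proof}

\paragraph{A lower bound for the symbol.}
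Fix a direction $i$. In case (I) let $\mathcal G=\emptyset$. In case (II) let $\mathcal G$ consist of the $j$ with $j\notin\mathcal E$ or $s_{ji}=0$. These are the components that are assumed to be small, so we can afford to give them a large weight. For $K\ge1$, set $K_j=K$ if $j\in\mathcal G$ and $K_j=1$ otherwise.

\begin{lemma}\label{L:boost}
For every $\epsilon>0$ there is $K$ such that $\sum_{j\in\mathcal J}K_j\mu_{n,j}(\bxi)\ge1/\epsilon$ for every selection $\mathcal J$ and all $n,\bxi$ with $\xi_i\ge Kh$.
\end{lemma}

\begin{proof}
In case (I) this follows from \eqref{sel} and the definition of $\Lambda_*$. Suppose it fails in case (II). Then there are a selection $\mathcal J$ and a sequence of pairs $(n,\bxi)$ with $\xi_i/h\to\infty$ such that $\mu_{n,j}(\bxi)$ is bounded for $j\in\mathcal J$ and tends to zero for $j\in\mathcal J\cap\mathcal G$. We pass to subsequences freely. For each $T>0$ we shall find points $\bxi'$ with $\xi_i'/h\to\infty$ and
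\begin{equation}\label{goal}
\begin{aligned}
\mu_{n,j}(\bxi')&\le C_T\,\mu_{n,j}(\bxi)&&\text{for all }j,\\
\limsup\mu_{n,j}(\bxi')&\le Ce^{-T/2}&&\text{for }j\in\mathcal J\setminus\mathcal G,
\end{aligned}
\end{equation}
where $C$ does not depend on $T$. By \eqref{sel} this gives $\Lambda_*\le Ce^{-T/2}$ for all $T$, a contradiction. Note that $j\notin\mathcal G$ implies $\gamma_j=1/2$, $s_{ji}\ge1$ and $\lambda_j>0$.

If $\xi_i\to0$, replace $\xi_i$ by $e^{-T}\xi_i$. This multiplies $\mu_{n,j}$ by $e^{-T(s_{ji}-\gamma_j)}+o(1)$, and \eqref{goal} holds.

Now let $\liminf\xi_i>0$. If a coordinate stays within $O(h)$ of $0$ or of $\pi$, move it to that endpoint. By \eqref{ends} this preserves our assumptions. We may then suppose that each coordinate $l$ has one of three types:
\[
\begin{array}{lll}
(0)&\xi_l\in\{0,\pi\};&\\[2pt]
(+)&\xi_l\to0,\ \ \xi_l/h\to\infty,&\tau_{jl}(\xi_l)\asymp(\xi_l/h)^{s_{jl}-\gamma_j};\\[2pt]
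(-)&\liminf\xi_l>0,\ \ (\pi-\xi_l)/h\to\infty,&\tau_{jl}(\xi_l)\asymp h^{\gamma_j-s_{jl}}(\pi-\xi_l)^{t_{jl}-\gamma_j}.
\end{array}
\]
Put $\theta=T/\log(1/h)$, so that $\theta\to0$ and $h^\theta=e^{-T}$. Leave the coordinates of type $(0)$ unchanged. For type $(+)$ set $\xi_l'/h=(\xi_l/h)^{1+\theta}$. For type $(-)$ set
\[
\pi-\xi_l'=e^{-T}(\pi-\xi_l)^{1+\theta}\ \text{ if }l\ne i,\qquad \pi-\xi_l'=(\pi-\xi_l)^{1+\theta}\ \text{ if }l=i .
\]
Each $\xi_l$, respectively $\pi-\xi_l$, changes by a factor in $[e^{-2T},e^T]$, and $\xi_l'\ge\xi_l-o(1)$. So for large $n$ the types persist, with the same constants in $\asymp$. This gives the first line of \eqref{goal}.

Let $j\notin\mathcal G$. We claim that $\tau_{jl}(\xi_l')\le C\tau_{jl}(\xi_l)^{1+\theta}$ for every $l$, with an extra factor $e^{-T/2}$ when $l=i$.
\begin{itemize}
\item For type $(+)$, where $l\ne i$, the two sides are comparable.
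\item For type $(0)$, $\tau_{jl}(\xi_l)$ is zero or at least $1$. If $l=i$, then $\xi_i=\pi$, and it is zero or at least $1/h$. This gains $h^\theta=e^{-T}$.
\item For type $(-)$, the ratio $\tau_{jl}(\xi_l')/\tau_{jl}(\xi_l)^{1+\theta}$ is comparable to $e^{-T(s_{jl}+t_{jl}-1)}\le1$ if $l\ne i$. It is comparable to $e^{-T(s_{ji}-1/2)}\le e^{-T/2}$ if $l=i$.
\end{itemize}
Multiplying over $l$ gives $\mu_{n,j}(\bxi')\le Ce^{-T/2}\lambda_{n,j}^{-\theta}\,\mu_{n,j}(\bxi)^{1+\theta}$. Since $\lambda_j>0$, this is the second line of \eqref{goal}.
\end{proof}

\paragraph{End of the proof of Lemma \ref{L:comp}.}
If $a_{n,\alpha}>0$, choose an image $\mathbf U_\alpha$ with $a_{n,\alpha}W_\alpha\mathbf U_\alpha=(\bv_n)_\alpha$. Otherwise let $\mathbf U_\alpha=0$. The array $y=(\bu_n,(\mathbf U_\alpha)_\alpha)$ takes values in $X=\R\times\R^\B$. For $x=(u,(U_\alpha)_\alpha)\in X$ define
\[
|x|_0=|u|,\qquad |x|_\alpha=a_{n,\alpha}|u-U_\alpha|,\qquad |x|_{\alpha\beta}=a_{n,\alpha}b_{n,\alpha\beta}|U_\alpha| .
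\]
Then $|Q_jy|_j\le|\bg_{n,j}|$ pointwise. Fix $i$ and $\epsilon$, and take $K$ from Lemma \ref{L:boost}. Since $|u-U_\alpha|+|U_\alpha|\ge|u|$ for each $\alpha$,
\[
\sum_jK_j\prod_l\tau_{jl}(\xi_l)\,|x|_j\ \ge\ |x|_0\min_{\mathcal J}\sum_{j\in\mathcal J}K_j\mu_{n,j}(\bxi)\ \ge\ \frac{|x|_0}\epsilon\qquad\text{if }\xi_i\ge Kh .
\]

Fix $\xi_i\ge Kh$ and a direction $l\ne i$, and freeze all frequencies except $\xi_l$. After absorbing the constant factors into the seminorms, the last display is $\mathrm H(\xi_l)$ for every $\xi_l\in[0,\pi]$. Lemma \ref{L:1d}(iii) turns it into an inequality of the same form on $X^N$, with seminorms $\|\cdot\|_0$, $\|\cdot\|_j$ and without the factors $\tau_{jl}$. Repeat this for all $l\ne i$. We obtain $\mathrm H(\xi_i)$, for every $\xi_i\ge Kh$, on the space of slices orthogonal to direction $i$. The $j$-th seminorm now carries the factor $C\epsilon K_j$.

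Let $\eta\le1/(16r)$ be a power of two, let $L=\eta/h$, and let $P_\pm^{(i)}$ be the operators $P_\pm$ acting in direction $i$. If $\eta\le1/K$, Lemma \ref{L:1d}(i) gives
\begin{equation}\label{fine}
\|\bu_n-P_+^{(i)}\bu_n-P_-^{(i)}\bu_n\|_2\le C\epsilon\sum_jK_j\Big(\sum_\Sigma\|\bg_{n,j}\|_{L_{p_j}(\Sigma)}^2\Big)^{1/2},
\end{equation}
where $\Sigma$ runs over consecutive slabs of width $\eta$ orthogonal to direction $i$. With no relation between $\eta$ and $K$, Lemma \ref{L:1d}(ii) gives, for large $n$,
\begin{equation}\label{coarse}
\|P_-^{(i)}\bu_n\|_2\le C\epsilon\eta^{-1}\sum_{t_{ji}=0}K_j\|\bg_{n,j}\|_{p_j}.
\end{equation}

In \eqref{coarse} every index has $s_{ji}\ge1$. So those in $\mathcal G$ lie outside $\mathcal E$, and their terms tend to zero. The other terms have $K_j=1$. As $\epsilon$ is arbitrary, $P_-^{(i)}\bu_n\to0$ for each fixed $\eta$.

In \eqref{fine} the terms with $j\notin\mathcal G$ contribute at most $C\epsilon$. Those with $j\in\mathcal G$ vanish as $n\to\infty$ and then $\eta\to0$. For $j\in\mathcal E$ this uses $\sum_\Sigma\|\bg\|_{L_1(\Sigma)}^2\le\|\bg\|_1\max_\Sigma\|\bg\|_{L_1(\Sigma)}$. Therefore, for every $i$,
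\begin{equation}\label{low}
\lim_{\eta\to0}\ \limsup_{n\to\infty}\|\bu_n-P_+^{(i)}\bu_n\|_2=0 .
\end{equation}

The polynomial $\Phi_L\chi_+$ is $B_L$ times a polynomial whose coefficients have bounded $\ell_1$-norm. So the $P_+^{(i)}$ are uniformly bounded, and \eqref{low} also holds for their product $P$. For the same reason, $\|P\bu_n\|_\infty$ is at most $C$ times the largest modulus of an average of $\bu_n$ over an axis-parallel cube of side $\eta$. The indicators of these cubes form a compact subset of $L_2(\Omega)$, and $\bu_n\wto0$. Hence $P\bu_n\to0$ for fixed $\eta$, and $\|\bu_n\|_2\to0$. \qed

\subsection{Proof of Lemma \ref{L:pack}}\label{S:L2}

Choose a sequence of pairs $(n,\bxi)$ with $|\bxi|/h\to\infty$ and $\Lambda_n(\bxi)\to\Lambda_*$. Put $\omega_i=h^{-1}\sin\xi_i$. After passing to a subsequence, each $\omega_i$ is bounded or tends to infinity, and each $\xi_i$ stays on one side of $\pi/2$. Let $\kappa_i=1$ if $\xi_i\le\pi/2$ and $\kappa_i=-1$ otherwise. Fix $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
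\[
e_i[k]=\begin{cases}
\kappa_i^k&\text{if $\omega_i$ is bounded},\\
\kappa_i^k\,\omega_i^{1/2}\,\psi\big((k-\lfloor N/2\rfloor)h\omega_i\big)&\text{if }\omega_i\to\infty .
\end{cases}
\]
Since $h\omega_i\le1$, we have $\|e_i\|_2\asymp1$. We claim that
\begin{equation}\label{packet}
\|\Delta^{s_{ji}}M^{t_{ji}}e_i\|_{p_j}\le C\tau_{ji}(\xi_i).
\end{equation}
If $\omega_i$ is bounded, the left side is at most $\tau_{ji}(0)$ when $\kappa_i=1$ and at most $\tau_{ji}(\pi)$ when $\kappa_i=-1$. So \eqref{ends} applies. If $\omega_i\to\infty$, the filtered array is supported on a set of measure $O(1/\omega_i)$. When $\kappa_i=1$ it is bounded by $C\omega_i^{1/2+s_{ji}}$. When $\kappa_i=-1$ it is bounded by $C\omega_i^{1/2}h^{-s_{ji}}(h\omega_i)^{t_{ji}}$, by \eqref{flip}. Both bounds give \eqref{packet}.

Let $\be_n$ be the normalized tensor product of the $e_i$. Since $|\bxi|/h\to\infty$, some factor is alternating or has shrinking support. Hence $\be_n\wto0$. Take a selection $\mathcal J$ attaining the minimum in \eqref{sel}. Set $(\bv_n)_\alpha=0$ if $\alpha\in\mathcal J$, and $(\bv_n)_\alpha=a_{n,\alpha}W_\alpha\be_n$ otherwise. Then $\bg_{n,j}=\lambda_{n,j}Q_j\be_n$ for $j\in\mathcal J$, and the other components vanish. By \eqref{packet}, $\rho_n(\be_n,\bv_n)\le C\Lambda_n(\bxi)$. \qed

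\section{Selection of Weights and Examples}\label{S:ex}

In this section we evaluate $\Lambda_*$. For $\bom\in[0,\infty)^d$ let $\Pi(\bom)=\prod_i(1+\omega_i)$, so that $V(\bxi)\le\Pi(\bxi/h)$. On $[0,\pi]$ we have $(\frac2h\sin\frac\xi2)^m+(\cos\frac\xi2)^m\ge c(1+\xi/h)$. Multiplying over the coordinates gives
\begin{equation}\label{corners}
\sum_{\alpha\in\{0,m\}^d\setminus\{0\}}\sigma_\alpha(\bxi)\ge c\,\Pi(\bxi/h)-1 .
\end{equation}
When both transforms use the same weights, that is $b_{n,\alpha\beta}=a_{n,\beta}$, we have
\begin{equation}\label{same}
\Lambda_n=\min\big\{SV^{-\gamma(p)},\ S^2V^{-\gamma(q)}\big\},\qquad S=\sum_\alpha a_{n,\alpha}\sigma_\alpha .
\end{equation}

\begin{corollary}\label{C:corner}
For the weights \eqref{old} and all $d,m,p,q$, we have $\Lambda_*=\infty$ if $\mathbb I$ contains every corner band, and $\Lambda_*=0$ otherwise.
\end{corollary}

\begin{proof}
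In the first case, \eqref{corners} and \eqref{same} give $\Lambda_n(\bxi)\ge c\,\Pi(\bxi/h)^{1/2}$ for large $|\bxi|/h$. If a corner band $\alpha$ is missing, then $\Lambda_n(\pi\alpha/m)=0$, because $\sigma_\beta(\pi\alpha/m)=0$ for all $\beta\ne\alpha$.
\end{proof}

By \cite{DSX}, weights giving $\Gamma$-convergence exist for any $\bD'$ and $\bD''$. The next result, with Theorem \ref{T:main}, says when weights giving convergent minimizers exist. Define
\[
\Lambda^\circ(\bom)=\sum_\alpha a_\alpha\bom^\alpha\min\Big\{\Pi(\bom)^{-\gamma(p)},\ \Pi(\bom)^{-\gamma(q)}\sum_\beta b_{\alpha\beta}\bom^\beta\Big\},
\]
and let $\Lambda^\circ_*=\liminf_{|\bom|\to\infty}\Lambda^\circ(\bom)$. This number depends only on the variational model.

\begin{corollary}\label{C:select}
All weights with limits $a_\alpha,b_{\alpha\beta}$ satisfy $\Lambda_*\le\Lambda^\circ_*$. The weights $a_{n,\alpha}=a_\alpha+h^{1/4}$, $b_{n,\alpha\beta}=b_{\alpha\beta}+h^{1/4}$ satisfy $\Lambda_*\ge c\Lambda^\circ_*$ with $c>0$. So weights with $\Lambda_*>0$ exist if and only if $\Lambda^\circ_*>0$, and weights with $\Lambda_*=\infty$ exist if and only if $\Lambda^\circ_*=\infty$.
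\end{corollary}

\begin{proof}
The first claim holds because $\Lambda_n(h\bom)\to\Lambda^\circ(\bom)$ for each $\bom$. For the stated weights, $\Lambda_n(\bxi)\ge c\Lambda^\circ(\bxi/h)$ on $[0,\pi/2]^d$. Outside this cube $\Pi(\bxi/h)\ge1/h$, so \eqref{corners} gives $\Lambda_n(\bxi)\ge ch^{1/4}\Pi(\bxi/h)^{1/2}\ge ch^{-1/4}$.
\end{proof}

Suppose that $\bD'$ and $\bD''$ are gradients. Then $\Lambda^\circ_*>0$ exactly when $d\gamma(p)\le1$ and $d\gamma(q)\le2$, and $\Lambda^\circ_*=\infty$ exactly when both inequalities are strict. For planar TGV we thus have $0<\Lambda^\circ_*<\infty$. If $\inf E>0$, no weights make that model convergent for all consistent $(\bA_n)$. Under \eqref{ker}, suitable weights make it convergent for all adjoint consistent $(\bA_n)$.

\begin{example}[The threshold in Case C]\label{Ex:haar}
Let $d=2$ and $m=1$. In both transforms give weight $1$ to the bands $(1,0)$ and $(0,1)$, and weight $\epsilon_n\to0$ to the band $(1,1)$. In \eqref{same},
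\[
S=\frac2h\sin\frac{\xi_1+\xi_2}2+\frac{4\epsilon_n}{h^2}\sin\frac{\xi_1}2\sin\frac{\xi_2}2 .
\]
By concavity of the sine, $V^{1/2}\le1+(\sin\xi_1+\sin\xi_2)/(2h)\le1+S$. Hence
\[
\Lambda_n\ge\min\big\{S(1+S)^{-2\gamma(p)},\ S^2(1+S)^{-1}\big\}.
\]
If $S$ stays bounded while $|\bxi|/h\to\infty$, then $\bxi\to(\pi,\pi)$, and eventually $S\ge4^n\epsilon_n$. On the other hand $\Lambda_n(\pi,\pi)\le4^{n+1}\epsilon_n$. Therefore
\[
\Lambda_*>0\iff\liminf4^n\epsilon_n>0,\qquad\quad \Lambda_*=\infty\iff4^n\epsilon_n\to\infty\text{ and }p>1 .
\]
\end{example}

The matrices used to prove necessity in Theorem \ref{T:main} were built for the purpose. The last example shows that a standard discretization can fail as well.

\begin{example}[Failure in Case B]\label{Ex:gauss}
Let $d=2$, let $m,p,q$ be arbitrary, and use \eqref{old} with $\mathbb I=\{(1,0),(0,1)\}$. Let $\varphi(t)=e^{-t^2}$ and $G(x)=\varphi(x_1)\varphi(x_2)$. Put
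\[
Au(x)=\int_\Omega G(x-y)u(y)\,dy,\qquad \bA_n\bu[\bk]=h^2\sum_{\mathbf l}G\big(h(\bk-\mathbf l)\big)\bu[\mathbf l].
\]
The kernels of $\bA_n$ converge to that of $A$ in $L_2(\Omega\times\Omega)$, so $(\bA_n)$ is adjoint consistent. Take the smooth datum
\[
f(x)=\prod_{i=1}^2\big(\varphi(x_i)+(-1)^m\varphi(x_i-1)\big).
\]

The checkerboard $\mathbf c[\bk]=(-1)^{k_1+k_2}$ satisfies $\bW_n'\mathbf c=0$. With $\varphi_l=\varphi(t-hl)$ we have
\[
2\sum_{l=0}^{N-1}(-1)^l\varphi_l=\varphi_0+(-1)^m\varphi_{N-1}+\sum_{l=0}^{N-2}(-1)^l(\varphi_l-\varphi_{l+1}).
\]
Pairing consecutive terms shows that the last sum is $O(h)$. So $\bA_n(4h^{-2}\mathbf c)[\bk]=f(h\bk)+O(h)$, and
\[
\inf F_n\le F_n(4h^{-2}\mathbf c,0)=O(h^2).
\]

Yet $\inf E>0$. Indeed, let $\varsigma$ be a compactly supported measure with $G*\varsigma=0$ on $\Omega$. Then $G*\varsigma=0$ everywhere by analyticity, so $\varsigma=0$ by the Fourier transform. Thus $A$ is injective. Moreover $f$, which is $G$ convolved with four point masses, is not in the range of $A$. Since $\Lambda^\circ_*>0$, Theorem \ref{T:main} with the weights of Corollary \ref{C:select} shows that $E$ has a minimizer. Its fidelity term is positive, so $\inf E>0$.

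The minimum values therefore converge to the wrong limit. By (F3) and Theorem \ref{T:gamma}, all almost minimizers satisfy $\|\bu_n\|_2\to\infty$. With the weights of Corollary \ref{C:select}, the same problem is convergent.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BHS} A. Belenkin, M. Hartz and T. Schuster, A note on $\Gamma$-convergence of Tikhonov functionals for nonlinear inverse problems, arXiv:2208.05780.

\bibitem{BIN} O. V. Besov, V. P. Il'in and S. M. Nikol'skii, \emph{Integral Representations of Functions and Imbedding Theorems}, Halsted Press, 1978.

\bibitem{BCEP} L. Bogensperger, A. Chambolle, A. Effland and T. Pock, Learned discretization schemes for the second-order total generalized variation, arXiv:2303.09349.

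\bibitem{BKP} K. Bredies, K. Kunisch and T. Pock, Total generalized variation, \emph{SIAM J. Imaging Sci.} 3 (2010), 492--526.

\bibitem{CCY} J.-F. Cai, J. K. Choi and J. Yang, Approximation theory of wavelet frame based image restoration, arXiv:2208.10416.

\bibitem{CDOS} J.-F. Cai, B. Dong, S. Osher and Z. Shen, Image restoration: total variation, wavelet frames, and beyond, \emph{J. Amer. Math. Soc.} 25 (2012), 1033--1089.

\bibitem{CDS} J.-F. Cai, B. Dong and Z. Shen, Image restoration: a wavelet frame based model for piecewise smooth functions and beyond, \emph{Appl. Comput. Harmon. Anal.} 41 (2016), 94--138.

\bibitem{CP} A. Chambolle and T. Pock, Learning consistent discretizations of the total variation, \emph{SIAM J. Imaging Sci.} 14 (2021), 778--813.

\bibitem{CDZ} J. K. Choi, B. Dong and X. Zhang, An edge driven wavelet frame model for image restoration, arXiv:1701.07158.

\bibitem{DLSX} B. Dong, T. Lin, Z. Shen and P. Xie, Analysis of a wavelet frame based two-scale model for enhanced edges, arXiv:2401.02688.

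\bibitem{DSX} B. Dong, Z. Shen and P. Xie, Image restoration: a general wavelet frame based model and its asymptotic analysis, arXiv:1602.05332.

\bibitem{H} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{KHBPE} M. Kappes, M. Haas, T. Beiert, S. Pezzuto and A. Effland, Total generalized variation for inverse problems involving piecewise linear finite elements, arXiv:2609.12778.

\bibitem{K} V. I. Kolyada, On embedding theorems, in \emph{Nonlinear Analysis, Function Spaces and Applications}, vol.~8, Prague, 2007, 35--94.

\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part 1, \emph{Rev. Mat. Iberoamericana} 1 (1985), 145--201.

\bibitem{PRS} C. P\"oschl, E. Resmerita and O. Scherzer, Discretization of variational regularization in Banach spaces, arXiv:1004.2838.

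\bibitem{RS} A. Ron and Z. Shen, Affine systems in $L_2(\R^d)$: the analysis of the analysis operator, \emph{J. Funct. Anal.} 148 (1997), 408--447.

\bibitem{S} D. Stolyarov, Anisotropic Bourgain--Brezis inequalities, arXiv:2608.21135.

\end{thebibliography}

\end{document}
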